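\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\Prx}{\operatorname{\mathbf{Pr}}}
\newcommand{\cs}{c^{*}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Secretary Matching with Edge Arrivals:\\ A Barrier below $1/e$ and its Tightness on Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the secretary problem for matchings. The edges of an unknown weighted graph arrive in random order, and an online algorithm has to select a heavy matching. Ezra, Feldman, Gravin, and Tang [EC 2022] gave a $1/4$-competitive algorithm, while the known impossibility bound is the $1/e$ of the classical secretary problem. Since $1/e$ has now been attained for every matroid, it is natural to ask whether it can also be attained for matchings.

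We show that it cannot. Our main result is that no algorithm has competitive ratio above an explicit constant $\cs=0.2839\ldots$, even on forests with a known bipartition. The bound holds against algorithms that make arbitrary use of the numerical weights. Its proof needs no Ramsey-type reduction to comparison-based algorithms, and $O(\eps^{-3})$ distinct weights suffice to get within $\eps$ of $\cs$. As a second result, we give a polynomial-time $\cs$-competitive algorithm for forests. Hence $\cs$ is the optimal ratio for forests, and it is the limit of the optimal ratios for graphs of growing girth. As a third result, we show that on arbitrary graphs $\cs$ is the exact value of an ordinal version of the problem, in which the goal is to select the heaviest edge of each connected component.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the secretary problem one tries to pick the best of many candidates who appear in random order. The optimal probability of success tends to $1/e$~\cite{Dynkin}. The same constant turns out to govern much richer problems. Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV} attained it for weighted bipartite matching when the vertices of one side arrive online. Shortly after Singla~\cite{Singla} proved the matroid secretary conjecture, Huang~\cite{Huang} attained it for every matroid. Perhaps the most basic constraint that these results do not cover is the following.

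\begin{tcolorbox}[frame empty]
\paragraph{Secretary Matching with Edge Arrivals.}
The edges of a weighted graph are shown one by one in a uniformly random order. When an edge appears, we learn its endpoints and its weight, and we must accept or reject it for good. Accepted edges may not share a vertex. The goal is to collect a large fraction of the weight of the heaviest matching.
\end{tcolorbox}

The method of~\cite{KRTV} gives a competitive ratio of $1/(2e)$ for this problem. Ezra, Feldman, Gravin, and Tang~\cite{EFGT} improved it to $1/4$. On a star the problem is the classical one, so the ratio cannot exceed $1/e$. To our knowledge, no better impossibility bound has been published.

Gravin, Sun, and Tang~\cite{GST} explain why such bounds are scarce. An algorithm that sees numerical weights, which they call \emph{cardinal}, is hard to analyze. The known tight bounds therefore pass to an \emph{ordinal} task, such as selecting the maximum, and then argue that comparisons are all that matters for it. They justify the second step for every ordinal task by drawing the values from a range of tower size.

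This route does not suffice for edge arrivals. If one edge dominates the whole graph, the classical rule selects it with probability $1/e$, whatever the graph is. A hard instance has to spread its weight over many components and many scales. It also has to make \emph{both} endpoints of a valuable edge look like secretary problems, and the same must hold for the lighter edges that compete with it. The construction is thus recursive, and the shape of a component gives away information about its scale even if the weights are disguised. In this paper we let the algorithm see the scale, and prove that this information does not help.

\subsection{Model}
\label{sec:model}

An adversary fixes a simple graph $G$ with nonnegative edge weights $w$. The algorithm knows only the number $n$ of edges. We write $\alg$ for the weight that it accepts and $\opt$ for the maximum weight of a matching. The algorithm is \emph{$c$-competitive} on a class of graphs if $\Ex[\alg]\ge c\cdot\opt$ for every weighted graph in the class. It is \emph{comparison-based} if it uses the weights only through their relative order.

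We let every edge arrive at an independent uniform time in $[0,1]$, and write $E_t$ for the set of edges that have arrived by time $t$. This does not change the problem, as the algorithm can draw $n$ sorted times itself.

\paragraph{The Constant.}
Let
\[
f(s)=\frac{e^s}{(1+s)^2},\qquad I(s)=\int_0^s f(u)\dd u .
\]
The function $f$ strictly decreases on $[0,1]$. So $I-f$ strictly increases there, from $-1$ to a positive value, and it has a unique zero $\sigma\in(0,1)$. Define
\[
\tau=e^{-\sigma},\qquad \cs=\frac1{(1+\sigma)^2},\qquad a(t)=\frac{1}{1+\ln(t/\tau)}\quad\text{for } t\in[\tau,1].
\]
Numerically, $\sigma\approx0.8766$, $\tau\approx0.4162$, and $\cs\approx0.28396$. Since $\int_\tau^1a^2=\tau I(\sigma)=\tau f(\sigma)$, we have
\begin{equation}
\label{eq:a}
a(\tau)=1,\qquad t\,a'(t)=-a(t)^2,\qquad a(t)>\tfrac12,\qquad \int_\tau^1a(t)^2\dd t=a(1)^2=\cs .
\end{equation}
One should think of $\tau$ as the length of the observation period, and of $a(t)$ as the probability that a vertex is still free at time $t$.

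\subsection{Our Contributions}
\label{sec:results}

Our main result is the following impossibility bound.

\begin{theorem}
\label{thm:hard}
For every $\eps>0$ there is a distribution over weighted forests, using $O(\eps^{-3})$ distinct weights, on which every online algorithm has $\Ex[\alg]\le(\cs+\eps)\cdot\Ex[\opt]$. All forests in the support have the same vertex set, number of edges, and bipartition, and the algorithm may know the distribution.
\end{theorem}

Bipartite matchings are the common independent sets of two partition matroids. Thus the guarantee of $1/e$ for one matroid already fails for the simplest intersection of two, and it fails by a wide margin. For general graphs, the theorem shrinks the range of possible optimal ratios from $[0.25,\,0.368]$ to $[0.25,\,0.284]$.

\paragraph{Tightness on Forests.}
Our second result shows that the constant is exact for the class in which we prove it.

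\begin{theorem}
\label{thm:forest}
There is a polynomial-time algorithm that is $\cs$-competitive on forests, and $\big(\cs-(g-1)\sigma^{g-2}\big)$-competitive on graphs of girth at least $g$.
\end{theorem}

\begin{corollary}
The optimal competitive ratio for secretary matching with edge arrivals is exactly $\cs$ on forests. On graphs of girth at least $g$ it is $\cs-O(0.9^g)$.
\end{corollary}

\paragraph{The Ordinal Problem on General Graphs.}
In our hard instances the heaviest edges of the components carry almost all of the optimal weight. Selecting those edges is an ordinal task in the sense of~\cite{GST}. We solve this task on all graphs, with ties between weights broken by a fixed order on pairs of vertices.

\begin{theorem}
\label{thm:ordinal}
There is a comparison-based algorithm that, on every graph and for every connected component with an edge, accepts the heaviest edge of the component with probability $\cs$. No algorithm, even a cardinal one, guarantees a larger constant.
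\end{theorem}

We do not determine the optimal ratio for the total weight on general graphs. Theorems~\ref{thm:forest} and~\ref{thm:ordinal} show that an instance harder than ours would need both short cycles and components with several valuable edges.

\paragraph{Comparison with Ramsey-type Reductions.}
The reductions in~\cite{MSM,EFGT,GST} make the algorithm behave in nearly the same way at all scales. We allow it to behave differently at each scale. This freedom is a real concern. An edge is available when two endpoints are free, so the constraint on the algorithm is quadratic, and an algorithm might profit from alternating between greedy and cautious scales. We rule this out with a potential whose change pays for any gain at one scale and telescopes over the scales. Such potentials are known in control theory as storage functions~\cite{Willems}. This is why polynomially many weights suffice.

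\subsection{Related Work}
\label{sec:related}

The closest work is~\cite{EFGT}. Besides the ratio $1/4$ for edge arrivals, it proves a tight ratio of $5/12$ when all vertices of a general graph arrive online. Our algorithms follow the template of~\cite{KRTV,EFGT}: recompute an optimum of the observed input, and accept its newest element with a controlled probability.

The curve $1/(1+s)$ behind $a(t)$ is familiar from random greedy matching in sparse random graphs~\cite{DFP}. It is also the benchmark for random-order contention resolution on tree-like graphs~\cite{MMG,MMN}. There the distribution of the input is known and the benchmark is a fractional relaxation, so the impossibility results do not apply to our setting.

Abdi et al.~\cite{ABHHMS} give optimal algorithms for matroids, together with guarantees for matroid intersections. For knapsack constraints, Garbea, Patel, and Pountourakis~\cite{GPP} and Balkanski et al.~\cite{BCFT} recently showed that $1/e$ is not attainable. Our proofs use none of these results.

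\subsection{Road Map}
Section~\ref{sec:construction} constructs the hard distribution and states two inequalities that every algorithm obeys on it. Section~\ref{sec:hard} derives Theorem~\ref{thm:hard} from them. Sections~\ref{sec:forest} and~\ref{sec:ordinal} prove Theorems~\ref{thm:forest} and~\ref{thm:ordinal}, and Section~\ref{sec:open} lists open questions. A concentration argument and a one-variable estimate are in Appendices~\ref{app:fluid} and~\ref{app:r}.

\section{Layered Forests}
\label{sec:construction}

We build the forest in stages. Each stage attaches much heavier edges to a small random part of the existing structure, and all stages have the same total weight. The algorithm must then accept a constant fraction of the edges of a typical stage, without knowing which of their endpoints a later stage will need.

\subsection{Construction}

Fix integers $P,L\ge2$ and a large integer $M$. Let $K=PL$, and let $N_k=LM^{K+1-k}$ for every integer $k\le K$. A \emph{stage} is a pair $(j,\ell)\in[P]\times[L]$, which we identify with its index $k=(j-1)L+\ell$. The stages with first coordinate $j$ form \emph{phase} $j$. We draw a weighted graph uniformly at random among those of the following form.

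\begin{tcolorbox}[frame empty]
\begin{enumerate}
\item The vertex set consists of fixed disjoint layers $V_0,\dots,V_P$. Layer $j$ contains a chain $V_j=R_{j,0}\supset R_{j,1}\supset\dots\supset R_{j,L}$ with $|R_{j,\ell}|=N_{(j-1)L+\ell}$. The chain in $V_0$ is fixed.
\item For each stage $k=(j,\ell)$, every vertex of $R_{j,\ell}$ is the \emph{root} of one edge of weight $M^k$. The other endpoint of this edge, its \emph{partner}, lies in $V_{j-1}$. No vertex is the partner of two edges.
\item An edge of phase $j$ has \emph{type} $i\in\{0,\dots,L-1\}$ if its partner lies in $R_{j-1,i}\setminus R_{j-1,i+1}$. Stage $k$ has exactly $N_k/L$ edges of each type.
\end{enumerate}
\end{tcolorbox}

Such graphs exist, since phase $j$ has far fewer edges than any of the sets $R_{j-1,i}\setminus R_{j-1,i+1}$ has vertices. The parity of the layers gives a fixed bipartition. Each stage has total weight $Z=LM^{K+1}$. We call an edge a \emph{top edge} if its root is not an endpoint of a heavier edge.

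\begin{lemma}
\label{lem:structure}
The graph is a forest, and each top edge is strictly the heaviest edge of its component. At most $2N_k/M$ edges of stage $k$ are not top edges. In particular, the top edges form a matching of weight at least $(1-2/M)KZ$.
\end{lemma}

\begin{proof}
Every vertex has at most one neighbor in the next higher layer. So there is no cycle, and each component has a unique highest vertex. The root of a top edge is not a partner, so it is that vertex. Its other edges are lighter, and the remaining edges of the component belong to earlier phases.

The edges of stage $k$ have distinct roots, all in one layer, and each heavier edge meets at most one of them. There are $\sum_{k'>k}N_{k'}\le 2N_k/M$ heavier edges.
\end{proof}

\subsection{Two Inequalities}

Run an arbitrary algorithm on this random forest. Let $\varphi_{j,\ell}(t)$ be the fraction of the vertices of $R_{j,\ell}$ that are unmatched at time $t$. Let $B_{j,\ell}(t)$ be the fraction of the edges of stage $(j,\ell)$ accepted by time $t$. Both are random functions. Their phase averages are
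\[
\varphi_j=\frac1L\sum_{\ell=0}^{L-1}\varphi_{j,\ell},\qquad B_j=\frac1L\sum_{\ell=1}^{L}B_{j,\ell}.
\]
Note that $\alg=KZ\cdot\frac1P\sum_{j=1}^PB_j(1)$.

Until a top edge arrives, its root looks like a random vertex of $R_{j,\ell-1}$, and its partner looks like an independent random vertex whose chance of being free is $\varphi_{j-1}$. This gives the next lemma, which we prove in Appendix~\ref{app:fluid}.

\begin{lemma}
\label{lem:fluid}
Fix $P$ and $L$ and let $M\to\infty$. With probability $1-o(1)$, uniformly over all algorithms, the following hold for every stage $(j,\ell)$ and all $0\le t'\le t\le1$:
\begin{align}
B_{j,\ell}(t)-B_{j,\ell}(t')&\le\int_{t'}^t\varphi_{j,\ell-1}(s)\,\varphi_{j-1}(s)\dd s+\frac1L,\label{eq:fluid1}\\
\varphi_{j,\ell}(t)&\le(1-t)\,\varphi_{j,\ell-1}(t)+\int_0^t\varphi_{j,\ell-1}(s)\dd s-B_{j,\ell}(t)+\frac1L.\label{eq:fluid2}
\end{align}
\end{lemma}

We average over $\ell\in[L]$ and use $\frac1L\sum_{\ell=1}^L\varphi_{j,\ell}\ge\varphi_j-\frac1L$. For every phase $j$ this gives
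\begin{align}
B_j(t)-B_j(t')&\le\int_{t'}^t\varphi_j\,\varphi_{j-1}+\frac1L,\label{eq:avg1}\\
t\,\varphi_j(t)&\le\int_0^t\varphi_j-B_j(t)+\frac2L.\label{eq:avg2}
\end{align}

\section{Hardness against All Algorithms}
\label{sec:hard}

Suppose for a moment that \eqref{eq:avg2} is an equality without the error term. Differentiating it gives $B_j'=-t\varphi_j'$, while \eqref{eq:avg1} says that $B_j'\le\varphi_j\varphi_{j-1}$. If all phases behaved alike, we would face a single control problem, solved by waiting until $\tau$ and then following $a(t)$. The next lemma shows that varying the behavior between phases gains only a constant in total.

\subsection{A Potential across Phases}

\begin{lemma}
\label{lem:key}
Let $\alpha_1,\dots,\alpha_P$ be nonnegative measurable functions on $[0,1]$ that vanish near $0$. Let $b_0\equiv1$ and $b_j(t)=1-\int_0^t\alpha_j(s)\,\frac{\dd s}{s}$. If $b_j\ge0$ and $\alpha_j\le b_jb_{j-1}$ for all $j\in[P]$, then
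\[
\sum_{j=1}^P\int_0^1\alpha_j(t)\dd t\le P\cs+4 .
\]
\end{lemma}

The proof uses a few functions on $[\tau,1]$. Define
\[
C(t)=\int_\tau^ta^2,\qquad \kappa(t)=\frac{C(t)}{t\,a(t)^2},\qquad p(t)=t\,\big(1-\kappa(t)\big)=t-\frac{C(t)}{a(t)^2}.
\]
By \eqref{eq:a} we have $(a^{-2})'=2/(at)$, and hence
\begin{equation}
\label{eq:p}
p'=-2a\kappa,\qquad p(\tau)=\tau,\qquad p(1)=0 .
\end{equation}
In particular $p\ge0$, so $0\le\kappa\le1$. Moreover,
\begin{equation}
\label{eq:kappa}
t\,\kappa(t)\ge C(t)\ge\tau\int_\tau^t\frac{a(s)^2}{s}\dd s=\tau\big(1-a(t)\big).
\end{equation}
The function $p$ is the marginal value of a free vertex along the curve $a$. We also need a second-order coefficient, which is constructed in Appendix~\ref{app:r}.

\begin{claim}
\label{cl:r}
There is a nonincreasing Lipschitz function $r:[\tau,1]\to[0,\tau]$ with $r(1)=0$ such that $\lambda:=ar/t-r'/2$ satisfies $\lambda\ge\kappa$ almost everywhere.
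\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
On $[\tau,1]$ let $\delta_j=b_j-a$. Define
\[
W_j(t)=p\,\delta_j+\frac r2\,\delta_j^2,\qquad U_j=\int_\tau^1\Big(a\kappa\,\delta_j+\frac\lambda2\,\delta_j^2\Big)\dd t .
\]
We have $|\delta_j|\le1$ and $\int_\tau^1\lambda\le\tau\sigma+\tau/2\le3/2$, so $|U_j|\le2$. It therefore suffices to prove, for each $j\in[P]$, that
\begin{equation}
\label{eq:storage}
\int_0^1\alpha_j\le\cs+U_{j-1}-U_j .
\end{equation}
Fix $j$. We drop its index, and write $\hat b=b_{j-1}$ and $\hat\delta=\delta_{j-1}$.

\medskip\noindent\textbf{After time $\tau$.}
Since $\delta'=(a^2-\alpha)/t$ and $p/t=1-\kappa$, we have almost everywhere
\begin{equation}
\label{eq:dW}
\alpha+W'=a^2+p'\delta+\frac{r'}2\,\delta^2+(\alpha-a^2)\Big(\kappa-\frac{r\delta}t\Big).
\end{equation}
By \eqref{eq:kappa} and $r\le\tau$,
\begin{equation}
\label{eq:pos}
\kappa\ge\frac{r(1-a)}t .
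\end{equation}
As $\delta\le1-a$, the last factor in \eqref{eq:dW} is nonnegative. So we may bound $\alpha-a^2$ by $b\hat b-a^2=a\delta+b\hat\delta$. Using $b=a+\delta$,
\[
(a\delta+b\hat\delta)\Big(\kappa-\frac{r\delta}t\Big)=a\kappa(\delta+\hat\delta)-\frac{ar}t\,\delta^2+\delta\hat\delta\Big(\kappa-\frac{rb}t\Big).
\]
Together with \eqref{eq:p}, this turns \eqref{eq:dW} into
\[
\alpha+W'\le a^2+a\kappa(\hat\delta-\delta)-\lambda\delta^2+\delta\hat\delta\Big(\kappa-\frac{rb}t\Big).
\]
We claim that $|\kappa-rb/t|\le\lambda$. In one direction, $\kappa-rb/t\le\kappa\le\lambda$ by Claim~\ref{cl:r}. In the other, $rb/t-\kappa\le r/t-\kappa\le ar/t\le\lambda$, by \eqref{eq:pos} and $r'\le0$. The cross term is therefore at most $\lambda(\delta^2+\hat\delta^2)/2$, and
\[
\alpha+W'\le a^2+a\kappa(\hat\delta-\delta)+\frac\lambda2(\hat\delta^2-\delta^2).
\]
We integrate over $[\tau,1]$ and use $W(1)=0$ to get
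\begin{equation}
\label{eq:late}
\int_\tau^1\alpha\le\cs+U_{j-1}-U_j+W(\tau).
\end{equation}

\medskip\noindent\textbf{Before time $\tau$.}
Let $x=b(\tau)$. Since $(tb)'=b-\alpha\ge0$, we have $x>0$ and $b(t)\le\min\{1,\tau x/t\}$ for $t\le\tau$. Hence
\[
\int_0^\tau\alpha=\int_0^\tau b-\tau x\le\tau x\ln\frac1x .
\]
Also $\delta(\tau)=x-1$, $p(\tau)=\tau$, and $r(\tau)\le\tau$. So
\[
\int_0^\tau\alpha+W(\tau)\le\tau\Big(-x\ln x+(x-1)+\frac{(x-1)^2}2\Big)\le0 .
\]
The last inequality holds because the bracket vanishes at $x=1$ and has derivative $x-1-\ln x\ge0$. Adding this to \eqref{eq:late} proves \eqref{eq:storage}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $0<\eps<1$, $P=\lceil1/\eps\rceil$, and $L=\lceil2/\eps^2\rceil$. There are then $K=O(\eps^{-3})$ distinct weights. Fix an outcome in which \eqref{eq:avg1} and \eqref{eq:avg2} hold. We convert it into an exact solution of the system in Lemma~\ref{lem:key}.

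First we remove the error in \eqref{eq:avg1}. Let
\[
\widetilde B_j(t)=\inf_{t'\le t}\Big(B_j(t')+\int_{t'}^t\varphi_j\varphi_{j-1}\Big).
\]
Then $B_j-1/L\le\widetilde B_j\le B_j$. The function $\widetilde B_j$ is nondecreasing, and its increment over any interval is at most the integral of $\varphi_j\varphi_{j-1}$. So $\widetilde B_j(t)=\int_0^t\beta_j$ for some $\beta_j$ with $0\le\beta_j\le\varphi_j\varphi_{j-1}$.

Next, let
\[
\Phi_j(t)=\frac1t\Big(\int_0^t\varphi_j-\widetilde B_j(t)+\frac2L\Big).
\]
By \eqref{eq:avg2} we have $\varphi_j\le\Phi_j$, and hence $\Phi_j'=(\varphi_j-\beta_j-\Phi_j)/t\le-\beta_j/t$. Moreover $\Phi_j(\eps)\le1+2/(L\eps)\le1+\eps$. Therefore
\begin{equation}
\label{eq:phi}
\varphi_j(t)\le1+\eps-\int_\eps^t\beta_j(s)\,\frac{\dd s}{s}\qquad\text{for }t\ge\eps .
\end{equation}

Now let $\alpha_j=\beta_j/(1+\eps)^2$ on $[\eps,1]$ and $\alpha_j=0$ on $[0,\eps)$. Define $b_j$ as in Lemma~\ref{lem:key}. By \eqref{eq:phi},
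\[
0\le\varphi_j\le(1+\eps)-(1+\eps)^2(1-b_j)\le(1+\eps)\,b_j .
\]
The inequality $\varphi_j\le(1+\eps)b_j$ is trivial for $t<\eps$ and for $j=0$. Hence $b_j\ge0$ and $\alpha_j\le b_jb_{j-1}$, and the lemma applies. Since $B_j(1)\le 1/L+\eps+(1+\eps)^2\int_0^1\alpha_j$, we obtain
\[
\frac{\alg}{KZ}=\frac1P\sum_{j=1}^PB_j(1)\le\frac1L+\eps+(1+\eps)^2\Big(\cs+\frac4P\Big)=\cs+O(\eps).
\]
By Lemma~\ref{lem:fluid} this holds with probability $1-o(1)$, and $\alg\le KZ$ always. For large $M$ we conclude that
\begin{equation}
\label{eq:final}
\Ex[\alg]\le\big(\cs+O(\eps)\big)\,KZ .
\end{equation}
Lemma~\ref{lem:structure} gives $\opt\ge(1-2/M)KZ$. Rescaling $\eps$ finishes the proof. \qed

\section{An Optimal Algorithm for Forests}
\label{sec:forest}

For a set $E$ of edges, let $\mu(E)$ be a maximum-weight matching in $E$, chosen by a fixed rule that ignores the arrival times. The algorithm keeps marks on the vertices. It marks some vertices without matching them, so that all vertices become unavailable at the same rate.

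\begin{tcolorbox}[frame empty]
Initially no vertex is marked. Reject every edge that arrives before time $\tau$. From time $\tau$ on:
\begin{enumerate}
\item If an edge $e$ arrives at time $t$, belongs to $\mu(E_t)$, and has two unmarked endpoints, accept it and mark both endpoints. Otherwise reject it.
\item Every vertex has an independent Poisson clock of rate $a(t)/t$. If it rings at a time $t$ when $\mu(E_t)$ does not cover the vertex, mark the vertex.
\end{enumerate}
\end{tcolorbox}

The clock of a vertex can be sampled when the vertex first appears. So the algorithm does not need to know the vertex set, and it runs in polynomial time.

For a vertex set $S$, let $Q_t(S\mid E)$ be the probability that all of $S$ is unmarked at time $t$, given that $E_t=E$. Under this conditioning the arrival times of $E$ are independent and uniform in $[0,t]$. Thus $t^{|E|}Q_t(S\mid E)$ is an integral over $[0,t]^E$. When we differentiate it in $t$, each $e\in E$ contributes a boundary term in which $e$ arrives at time $t$. For $t>\tau$ this gives
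\begin{equation}
\label{eq:ode}
t\,\frac{\mathrm d}{\mathrm dt}Q_t(S\mid E)=\sum_{e\in E}\big(Q_t(S\mid E-e)-Q_t(S\mid E)\big)-\sum_{\substack{e\in\mu(E)\\ e\cap S\ne\emptyset}}Q_t(S\cup e\mid E-e)-a(t)\,z\,Q_t(S\mid E),
\end{equation}
where $z$ is the number of vertices of $S$ not covered by $\mu(E)$.

Call the pair $(S,E)$ \emph{linked} if $S$ is the vertex set of a subtree of $G$ that uses no edge of $E$.

\begin{lemma}
\label{lem:girth}
Suppose that $G$ has no cycle shorter than $g\ge3$. If $(S,E)$ is linked and $|S|=2$, then $|Q_t(S\mid E)-a(t)^2|\le(g-1)\sigma^{g-2}$ for all $t\in[\tau,1]$.
\end{lemma}

\begin{proof}
Let $D_t(S\mid E)=Q_t(S\mid E)-a(t)^{|S|}$. Let $\Delta_k(t)$ be the maximum of $|D_t(S\mid E)|$ over linked pairs with $|S|=k$, or $0$ if there are none.

Consider a linked pair with $|S|=k<g$. No edge of $E$ has both ends in $S$, since it would close a cycle of length at most $k$. So the second sum in \eqref{eq:ode} has exactly $k-z$ terms, each involving a linked pair $(S\cup e,E-e)$ with $k+1$ vertices. The pairs $(S,E-e)$ are linked as well. Since $t\,(a^k)'=-ka^{k+1}$, the powers of $a$ cancel, and
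\[
t\,\frac{\mathrm d}{\mathrm dt}D_t(S\mid E)=\sum_{e\in E}\big(D_t(S\mid E-e)-D_t(S\mid E)\big)-a(t)\,z\,D_t(S\mid E)-\sum_{\substack{e\in\mu(E)\\ e\cap S\ne\emptyset}}D_t(S\cup e\mid E-e).
\]
At a pair that attains $\Delta_k(t)$, the first two terms on the right do not increase $|D_t|$. Hence $t\Delta_k'\le k\Delta_{k+1}$ almost everywhere. We have $\Delta_k(\tau)=0$ and $\Delta_g\le1$. Integrating $g-2$ times in the variable $s=\ln(t/\tau)\le\sigma$ gives
\[
\Delta_2\le2\cdot3\cdots(g-1)\cdot\frac{\sigma^{g-2}}{(g-2)!}=(g-1)\sigma^{g-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $\Delta=(g-1)\sigma^{g-2}$. Suppose that $e$ arrives at time $t\ge\tau$, and condition on $E_t$. The endpoints of $e$ and the set $E_t-e$ form a linked pair, through $e$ itself. By Lemma~\ref{lem:girth}, if $e\in\mu(E_t)$ then $e$ is accepted with probability at least $a(t)^2-\Delta$.

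Each edge lies in $E_t$ independently with probability $t$. Therefore
\[
\sum_ew_e\,\Prx\big[e\in\mu(E_t)\mid e\text{ arrives at }t\big]=\frac{\Ex[w(\mu(E_t))]}t\ge\opt,
\]
where the inequality compares $\mu(E_t)$ with the arrived part of an optimal matching. Integrating over $t\in[\tau,1]$ gives $\Ex[\alg]\ge(\cs-\Delta)\opt$. For a forest we may let $g\to\infty$, and then $\Delta\to0$ because $\sigma<1$.
\end{proof}

\section{The Ordinal Problem on General Graphs}
\label{sec:ordinal}

Short cycles can make the endpoints of a new edge dependent. For the ordinal task this is harmless. Two vertices are either in different components, where they are independent, or in the same component, where only one edge at a time threatens them.

Call $e\in E$ a \emph{leader} of $E$ if it is the heaviest edge of its component in $E$. In this section $Q_t(S\mid E)$ is the probability that all of $S$ is unmatched at time $t$, given $E_t=E$, under the following algorithm.

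\begin{tcolorbox}[frame empty]
Suppose that $e=\{u,v\}$ arrives at time $t\ge\tau$, is a leader of $E_t$, and has two unmatched endpoints. Accept it with probability $a(t)^2/Q_t(\{u,v\}\mid E_t-e)$. Reject all other edges.
\end{tcolorbox}

The definition is recursive in $|E_t|$. It uses only the arrived graph and the relative order of its weights. We make no claim about the running time.

\begin{lemma}
\label{lem:leader}
The algorithm is well defined, and $Q_t(S\mid E)\ge a(t)^{|S|}$ whenever $|S|\in\{1,2\}$ and $t\ge\tau$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. We also show that, given $E_t=E$, the run inside a component of $E$ depends only on that component and on its own arrival times and coins.

By the induction hypothesis, all acceptance probabilities used on subsets of $E$ are at most $1$. Each of them depends only on the current component of the arriving edge. This proves the statement about components, and shows that different components are independent. It also shows that a leader of $E$ arriving at time $t$ after the rest of $E$ is accepted with probability exactly $a(t)^2$.

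Suppose first that $S$ lies in one component of $E$, which includes the case $|S|=1$. At most one leader of $E$ meets $S$. Differentiating as in \eqref{eq:ode} gives
\[
t\,\frac{\mathrm d}{\mathrm dt}Q_t(S\mid E)\ge\sum_{e\in E}\big(Q_t(S\mid E-e)-Q_t(S\mid E)\big)-a(t)^2 .
\]
Let $D=Q_t(S\mid E)-a(t)^{|S|}$. By the induction hypothesis and \eqref{eq:a},
\[
tD'\ge-|E|\,D-a^2+|S|\,a^{|S|+1}\ge-|E|\,D .
\]
For $|S|=2$ the last step uses $a\ge1/2$. Since $D=0$ at time $\tau$, it stays nonnegative.

If $S$ consists of two vertices in different components, the bound follows from independence and the case $|S|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
The heaviest edge of a component of $G$ is a leader whenever it arrives. It is therefore accepted with probability $\int_\tau^1a(t)^2\dd t=\cs$.

Conversely, suppose that an algorithm accepts every such edge with probability at least $c$. On the forests of Section~\ref{sec:construction}, it has $\Ex[\alg]\ge c\,(1-2/M)KZ$ by Lemma~\ref{lem:structure}. Comparing with \eqref{eq:final} for arbitrarily small $\eps$ gives $c\le\cs$.
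\end{proof}

\section{Open Questions}
\label{sec:open}

\begin{enumerate}
\item Is there a $\cs$-competitive algorithm for all graphs? We conjecture that there is. The obstacle is that two vertices of one component can be negatively correlated while both are covered by the current optimum. A similar obstacle arises in random-order contention resolution~\cite{MMG}, and bipartite graphs are a natural first case.
\item The algorithm of Section~\ref{sec:ordinal} computes conditional probabilities recursively. Can the same guarantee be obtained in polynomial time?
\item Our construction uses $O(\eps^{-3})$ distinct weights. In the spirit of the cardinal complexity of~\cite{GST}, what is the best competitive ratio on forests when only $K$ distinct weights are allowed?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{ABHHMS} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

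\bibitem{BCFT} E.~Balkanski, J.~Chatzitheodorou, D.~Fotakis, and T.~Tolias. The knapsack secretary problem is strictly harder than matroid secretary. arXiv:2607.22840, 2026.

\bibitem{DFP} M.~Dyer, A.~Frieze, and B.~Pittel. The average performance of the greedy matching algorithm. \emph{Ann. Appl. Probab.}, 3(2), 1993.

\bibitem{Dynkin} E.~B. Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Math. Dokl.}, 4, 1963.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang. General graphs are easier than bipartite graphs: Tight bounds for secretary matching. In \emph{EC}, 2022.

\bibitem{GPP} M.~Garbea, R.~Patel, and E.~Pountourakis. Knapsack secretary is not $1/e$-competitive. arXiv:2607.24198, 2026.

\bibitem{GST} N.~Gravin, E.~Sun, and Z.~G. Tang. Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity. In \emph{FOCS}, 2023. arXiv:2204.01418.

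\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem{Huang} Z.~Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.

\bibitem{MMN} W.~Ma, C.~MacRury, and P.~Nuti. Online matching and contention resolution for edge arrivals with vanishing probabilities. In \emph{EC}, 2024.

\bibitem{MMG} C.~MacRury, W.~Ma, and N.~Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. In \emph{SODA}, 2023.

\bibitem{MSM} S.~Moran, M.~Snir, and U.~Manber. Applications of Ramsey's theorem to decision tree complexity. \emph{J. ACM}, 32(4), 1985.

\bibitem{Singla} S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

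\bibitem{Willems} J.~C. Willems. Dissipative dynamical systems, part I: General theory. \emph{Arch. Rational Mech. Anal.}, 45, 1972.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:fluid}}
\label{app:fluid}

We fix the random bits of the algorithm. The number of stages does not depend on $M$, so it suffices to treat one stage $k=(j,\ell)$. Write $N=N_k$. Then $N\ge M$, and the total number $n$ of edges is polynomial in $M$. We say that an event is \emph{likely} if its probability is $1-o(1)$.

We use the following standard bound~\cite{Hoeffding}. Consider at most $N$ indicator variables, either revealed one at a time or obtained by sampling without replacement. Their sum deviates by more than $\gamma N$ from the sum of their conditional expectations in the first case, or from its mean in the second, with probability at most $2e^{-\gamma^2N/2}$. With $\gamma=M^{-1/3}$, this allows a union bound over polynomially many such sums.

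\paragraph{Conditioning.}
Call the top edges of stage $k$ \emph{hidden}, and all other edges of the forest \emph{known}. By Lemma~\ref{lem:structure}, all but $o(N)$ edges of stage $k$ are hidden. Let $\mathcal G$ consist of the known edges with their weights and arrival times, together with the arrival times and types of the hidden edges. Then $\mathcal G$ determines $R_{j,\ell-1}$ and all the sets $R_{j-1,i}$. Define:
\begin{itemize}
\item $X$, the set $R_{j,\ell-1}$ without the endpoints of known edges of stage $k$ or higher;
\item $Y_i$, the set $R_{j-1,i}\setminus R_{j-1,i+1}$ without the partners of known edges.
\end{itemize}
The set $X$ omits an $O(1/M)$ fraction of $R_{j,\ell-1}$, and $Y_i$ omits an $O(1/M)$ fraction of $R_{j-1,i}$. This remains true after we delete any $N$ further vertices.

The forests consistent with $\mathcal G$ are exactly those obtained by giving the hidden edges distinct roots in $X$, and distinct partners in the sets $Y_i$ of their types. The forest is uniform and the arrival times are independent of it. So, given $\mathcal G$, the roots and partners of the hidden edges are drawn in order of arrival, uniformly and without replacement, with the roots independent of the partners.

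Let $\mathcal F_t$ consist of $\mathcal G$ and the hidden edges that have arrived by time $t$. It determines the run up to time $t$, and hence $\varphi_{j,\ell-1}(t)$ and all $\varphi_{j-1,i}(t)$.

\paragraph{Edges that have arrived.}
Consider a hidden edge of type $i$ that arrives at time $s$, and condition on $\mathcal F_{s-}$. Its root is unmatched with probability $\varphi_{j,\ell-1}(s-)+O(1/M)$. Both of its endpoints are unmatched with probability $\varphi_{j,\ell-1}(s-)\,\varphi_{j-1,i}(s-)+O(1/M)$. It is likely that, in every time interval, the number of hidden edges with either property is within $o(N)$ of the sum of these conditional probabilities.

Stage $k$ has $N/L$ edges of each type, with independent uniform arrival times. So it is also likely that every interval $J$ contains $|J|N/L+o(N)$ hidden arrivals of each type. The functions $\varphi_{j,\ell-1}$ and $\varphi_{j,\ell-1}\varphi_{j-1,i}$ are monotone with values in $[0,1]$, so their level sets are intervals. We may therefore replace the sums of conditional probabilities by integrals, at a cost of $o(N)$. Uniformly in $t'\le t$, the number of hidden edges that arrive in $(t',t]$ is then
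\begin{align}
N\int_{t'}^t\varphi_{j,\ell-1}+o(N)&\qquad\text{with the root unmatched on arrival},\label{eq:root}\\
N\int_{t'}^t\varphi_{j,\ell-1}\,\varphi_{j-1}+o(N)&\qquad\text{with both endpoints unmatched on arrival}.\label{eq:both}
\end{align}
An accepted edge has both endpoints unmatched on arrival, and only $o(N)$ edges of the stage are known. So \eqref{eq:both} implies \eqref{eq:fluid1} for large $M$.

\paragraph{Edges that have not arrived.}
Given $\mathcal F_t$, the roots of the hidden edges that arrive after $t$ form a uniformly random subset of the unused part of $X$. The state changes only at the $n$ arrival times, which $\mathcal G$ determines. By a union bound over these times, it is likely that for all $t$ the number of those roots that are unmatched at time $t$ is
\begin{equation}
\label{eq:future}
N(1-t)\,\varphi_{j,\ell-1}(t)+o(N).
\end{equation}

Finally, consider a vertex of $R_{j,\ell}$ that is unmatched at time $t$, and its edge of stage $k$. There are three cases:
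\begin{itemize}
\item The edge is known. This accounts for $o(N)$ vertices.
\item The edge is hidden and has not arrived. These vertices are counted by \eqref{eq:future}.
\item The edge is hidden, has arrived, found its root unmatched, and was rejected. By \eqref{eq:root}, there are at most $N\int_0^t\varphi_{j,\ell-1}-NB_{j,\ell}(t)+o(N)$ such vertices.
\end{itemize}
Adding the three bounds gives \eqref{eq:fluid2} for large $M$. \qed

\section{Proof of Claim~\ref{cl:r}}
\label{app:r}

Define
\[
r_0(t)=\frac2{a(t)^2}\int_t^1\frac{C(t')}{t'}\dd t',\qquad r(t)=\max_{t\le t'\le1}r_0(t').
\]
The function $r_0$ is nonnegative and continuously differentiable, with $r_0(1)=0$ and
\begin{equation}
\label{eq:r0}
\frac{ar_0}t-\frac{r_0'}2=\kappa .
\end{equation}
So $r$ is nonnegative, nonincreasing, and Lipschitz, with $r(1)=0$.

\paragraph{The inequality $\lambda\ge\kappa$.}
Almost everywhere on the set where $r=r_0$ we have $r'=r_0'$, and then $\lambda=\kappa$ by \eqref{eq:r0}. If $r(t)>r_0(t)$, then $r$ is constant near $t$ and equals $r_0(t_1)$ for a maximizer $t_1\in(t,1)$. There $r_0'(t_1)=0$, so \eqref{eq:r0} gives $r_0(t_1)=C(t_1)/a(t_1)^3$. The function $C/a^3$ is increasing, and hence
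\[
\lambda(t)=\frac{a(t)\,r(t)}t\ge\frac{C(t)}{t\,a(t)^2}=\kappa(t).
\]

\paragraph{The inequality $r\le\tau$.}
Put $s=\ln(t/\tau)$ and $J(s)=\int_0^sI$. Since $C(t)=\tau I(s)$,
\[
r_0(t)=2\tau(1+s)^2\big(J(\sigma)-J(s)\big).
\]
Differentiation shows that $J(s)=sI(s)-(1+s)f(s)+1$. As $I(\sigma)=f(\sigma)\ge f(1)=e/4$,
\[
J(\sigma)=1-f(\sigma)\le1-e/4<0.321 .
\]
Also $f(s)\ge1-s$, because $e^s\ge1+s\ge(1-s)(1+s)^2$. Thus $J(s)\ge s^2/2-s^3/6$. It remains to show that
\[
\psi(s):=\frac1{2(1+s)^2}+\frac{s^2}2-\frac{s^3}6\ge0.321\qquad\text{for }s\in[0,1].
\]
The function $\psi$ is convex on $[0,1]$, since $\psi''(s)=3(1+s)^{-4}+1-s>0$. At $s=0.435$ we have $\psi>0.3237$ and $0<\psi'<0.002$. The tangent line at this point gives $\psi>0.322$ on $[0,1]$. Hence $r_0\le\tau$, and so $r\le\tau$. \qed

\end{document}
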